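\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Divergence of the Rogers-Ramanujan Continued Fraction]
{A Short Proof of the Bowman--Mc\,Laughlin Divergence Theorem for the
Rogers-Ramanujan Continued Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t=[0,a_{1},a_{2},\cdots]$ be irrational, with convergents
$c_{i}/d_{i}$, and let $\phi$ be the golden ratio. Bowman and
Mc\,Laughlin proved that the Rogers-Ramanujan continued fraction
diverges at $\exp(2\pi i t)$ whenever $a_{i+1}\geq\phi^{d_{i}}$ for
infinitely many $i$. We give a short, self-contained proof. In place of
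Schur's evaluations at roots of unity, it uses the fact that a certain
$2\times2$ matrix is Hermitian and has trace $1$. The same argument rules
out general convergence at all of these points.

It is also shown, by a separate argument, that the continued fraction
diverges almost everywhere on the unit circle.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Rogers-Ramanujan continued fraction
$R(x)=x^{1/5}/K(x)$, where
\[
K(x):=1+\cfrac{x}{1+\cfrac{x^{2}}{1+\cfrac{x^{3}}{1+\ddots}}}.
\]
It goes back to Rogers \cite{R94}. Convergence will always be understood
in $\hat{\mathbb{C}}=\mathbb{C}\cup\{\infty\}$, so it is enough to
consider $K(x)$.

For $|x|<1$, Worpitzky's theorem (see \cite{LW92}) gives convergence.
For $|x|>1$, the limits of the odd and of the even convergents were
stated by Ramanujan and established in \cite{ABJL92}.

On the unit circle the behaviour depends on the arithmetic of $x$. By a
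theorem of Schur \cite{S17}, $K(x)$ converges at a primitive $m$-th root
of unity exactly when $5\nmid m$. The first other points to be decided
were found by Bowman and Mc\,Laughlin \cite{BM04}.

Throughout, $t$ is an irrational number in $(0,1)$, with regular
continued fraction $[0,a_{1},a_{2},\cdots]$ and convergents
$c_{i}/d_{i}$, and $\phi=(\sqrt{5}+1)/2$. Our main purpose is to give a
simpler proof of the following theorem.

\begin{theorem}[Bowman and Mc\,Laughlin]\label{T:1}
The set
\[
S=\{t: a_{i+1}\geq\phi^{d_{i}}\text{ for infinitely many }i\}
\]
is uncountable and has measure zero. For every $t\in S$, the continued
fraction $K(y)$ diverges at $y=\exp(2\pi i t)$.
\end{theorem}

The proof in \cite{BM04} compares $y$ with nearby roots of unity. It
depends on Schur's table of the numerators and denominators of two
convergents at a primitive $m$-th root of unity, with one case for each
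residue of $m$ modulo $5$, and on an inductive Lipschitz estimate.
Ciolan and Neiss \cite{CN15} enlarged the divergence set near $y=-1$,
using the same table and a more elaborate estimate.

We keep the idea of comparing $y$ with a root of unity, but we do not
evaluate any convergent. The four numbers in a row of Schur's table form
a matrix, and only the norm of this matrix is needed. Reversing the
product that defines the matrix shows that it is Hermitian, and permuting
the product cyclically shows that its trace is $1$. Since its determinant
has modulus $1$, its norm must be $\phi$. No cases arise, and the passage
from the root of unity to $y$ takes one line.

The trace identity is known; see \cite[Theorem 2.2]{H97},
\cite[Lemma 4.2]{L03} and \cite[Section 3]{CN15}. We prove it by the
device commonly used for Chambers' formula \cite{C65} for Harper's
equation. The matrix notation is standard, and appears in this setting in
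\cite{BMg}. What seems to be new is the use of the Hermitian symmetry to
turn the trace identity into a bound.

The proof also applies to general convergence, a notion due to Jacobsen
\cite{J86}. Let $K_{n}=P_{n}/Q_{n}$ be the $n$-th convergent of $K(x)$,
and put
\[
S_{n}(w)=\frac{P_{n}+wP_{n-1}}{Q_{n}+wQ_{n-1}}.
\]
The chordal metric $\rho$ on $\hat{\mathbb{C}}$ is given by
\begin{equation}\label{E:rho}
\rho\left(\frac{p_{1}}{p_{2}},\frac{q_{1}}{q_{2}}\right)
=\frac{|\det(p,q)|}{|p|\,|q|},
\end{equation}
where $p$, $q$ are non-zero vectors in $\mathbb{C}^{2}$ and $|p|$ is the
Euclidean length of $p$.

\smallskip
\noindent\textbf{Definition:} $K(x)$ \emph{converges generally} if
$S_{n}(v_{n})$ and $S_{n}(w_{n})$ have a common limit for some sequences
$\{v_{n}\}$, $\{w_{n}\}$ in $\hat{\mathbb{C}}$ with
$\liminf\rho(v_{n},w_{n})>0$.
\smallskip

The choice $v_{n}=0$, $w_{n}=\infty$ shows that a convergent continued
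fraction converges generally. In \cite{BM04}, general convergence is
excluded for a subset of $S$, defined by congruences and a stronger
growth condition, by means of four further lemmas. Here it is excluded
for the whole of $S$ in a few lines.

\begin{theorem}\label{T:2}
If $t\in S$ and $y=\exp(2\pi i t)$, then $K(y)$ fails to converge even in
the general sense.
\end{theorem}

The divergence sets in \cite{BM04} and \cite{CN15} have measure zero.
Lubinsky \cite{L03} and Buslaev \cite{B03} studied the continued fraction
with partial numerators $zy^{n}$ for arbitrary irrational $t$, but their
convergence theorems concern $|z|<1$. As a supplement, we prove the
following result, which we have not found in the literature. It is not
used in the proofs of Theorems \ref{T:1} and \ref{T:2}.

\begin{theorem}\label{T:3}
Suppose that, for some $\kappa>0$,
\begin{equation}\label{E:log}
a_{i+1}\geq\kappa\log d_{i}\quad\text{for infinitely many }i,
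\end{equation}
and let $y=\exp(2\pi i t)$. Then $K(y)$ converges neither classically nor
generally. Condition \eqref{E:log} holds for almost every $t$.
\end{theorem}

This gives explicit examples with slowly growing partial quotients.

\begin{corollary}\label{C:1}
If $t=[0,1^{2},2^{2},3^{2},\cdots]$ and $y=\exp(2\pi i t)$, then $K(y)$
converges neither classically nor generally.
\end{corollary}

\section{Divergence in the Classical Sense}

The sequences $P_{n}$ and $Q_{n}$ both satisfy
$u_{n}=u_{n-1}+x^{n}u_{n-2}$, starting from $P_{-1}=P_{0}=Q_{0}=1$ and
$Q_{-1}=0$. Thus, with
$A(z)=\left(\begin{smallmatrix}1&1\\ z&0\end{smallmatrix}\right)$, we have
for $n\geq1$
\begin{equation}\label{E:M}
M_{n}(x):=A(1)A(x)\cdots A(x^{n-1})=
\begin{pmatrix}P_{n-1}&P_{n-2}\\ Q_{n-1}&Q_{n-2}\end{pmatrix}.
\end{equation}
Let $\|\cdot\|$ be the Euclidean operator norm. The matrix $F=A(1)$ is
real and symmetric, with eigenvalues $\phi$ and $-1/\phi$, and
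$A(z)=\diag(1,z)F$. Hence, for $|z|=|x|=1$,
\begin{equation}\label{E:norm}
\|A(z)\|=\phi\qquad\text{and}\qquad|\det M_{n}(x)|=1.
\end{equation}

\begin{lemma}\label{L:1}
If $x$ is a primitive $m$-th root of unity, then $\|M_{m}(x)\|=\phi$.
\end{lemma}

\begin{proof}
Put $D=\diag(1,x)$, so that
\[
M_{m}(x)=F\,D\,F\,D^{2}\,F\cdots F\,D^{m-1}\,F.
\]
Taking the conjugate transpose reverses the order of the factors, fixes
$F$, and changes $D^{j}$ into $D^{m-j}$. So $M_{m}(x)$ is Hermitian.

Next consider the polynomial
\[
T(z)=\tr\big(A(z)A(xz)\cdots A(x^{m-1}z)\big).
\]
Its degree is less than $m$, because the coefficient of $z^{m}$ is a
multiple of
$\tr\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)^{m}=0$.
Replacing $z$ by $xz$ permutes the factors cyclically, so $T$ takes the
same value at the $m$ distinct points $1,x,\cdots,x^{m-1}$. Hence $T$ is
constant, and
\[
\tr M_{m}(x)=T(1)=T(0)=\tr\big(A(0)^{m}\big)=1.
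\]

The eigenvalues of $M_{m}(x)$ are therefore real, with sum $1$ and, by
\eqref{E:norm}, product $\pm1$. The only such pair is $\phi$, $-1/\phi$.
The norm of a Hermitian matrix is the largest modulus of an eigenvalue,
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Let $t\in S$. By the standard inequality
$|t-c_{i}/d_{i}|<1/(a_{i+1}d_{i}^{2})$, there are reduced fractions
$c/d\in[0,1]$, with $d$ arbitrarily large, such that
\begin{equation}\label{E:approx}
\left|t-\frac{c}{d}\right|<\frac{1}{d^{2}\phi^{d}}.
\end{equation}
For such a fraction put $x=\exp(2\pi i c/d)$. Then
\[
\|A(y^{j})-A(x^{j})\|=|y^{j}-x^{j}|\leq2\pi j\,|t-c/d|.
\]
Changing the factors in \eqref{E:M} one at a time, and using
\eqref{E:norm}, we get
\[
\|M_{d}(y)-M_{d}(x)\|\leq
\phi^{d-1}\sum_{j=0}^{d-1}\frac{2\pi j}{d^{2}\phi^{d}}
<\frac{\pi}{\phi}<2.
\]
By Lemma \ref{L:1}, it follows that
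\begin{equation}\label{E:four}
\|M_{d}(y)\|<4\quad\text{for infinitely many }d.
\end{equation}
For these $d$, both columns of $M_{d}(y)$ have length less than $4$, and
their determinant has modulus $1$. So \eqref{E:rho} gives
$\rho(K_{d-1}(y),K_{d-2}(y))>1/16$, and $K(y)$ diverges.

For a given $d$, the numbers $t$ that satisfy \eqref{E:approx} for some
$0\leq c\leq d$ form a set of measure at most $4\phi^{-d}$. As
$\sum\phi^{-d}<\infty$, the Borel--Cantelli lemma shows that $S$ has
measure zero. Finally, choosing each $a_{i+1}$ in turn from
$\{2^{d_{i}},2^{d_{i}}+1\}$ produces uncountably many elements of $S$.
\end{proof}

\section{Divergence in the Generalized Sense}

\begin{proof}[Proof of Theorem \ref{T:2}]
Given $v,w\in\hat{\mathbb{C}}$, choose unit vectors $p$, $q$ with
$v=p_{2}/p_{1}$ and $w=q_{2}/q_{1}$, and put $M=M_{n+1}(y)$. Then
$S_{n}(v)$ is the ratio of the first coordinate of $Mp$ to the second,
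and likewise for $S_{n}(w)$ and $Mq$. By \eqref{E:rho} and
\eqref{E:norm},
\begin{equation}\label{E:sep}
\rho(S_{n}(v),S_{n}(w))=\frac{|\det(p,q)|}{|Mp|\,|Mq|}
\geq\frac{\rho(v,w)}{\|M_{n+1}(y)\|^{2}}.
\end{equation}
Thus general convergence at any point $y$ of the unit circle forces
$\|M_{n}(y)\|\to\infty$. For $t\in S$ this contradicts \eqref{E:four}.
\end{proof}

\section{Divergence Almost Everywhere}

In this section we bound $M_{n}(y)$ without passing through a root of
unity. For real $s$, let $y^{s}$ mean $\exp(2\pi i ts)$. The Gaussian
binomial coefficient is
\[
\qbin{n}{k}=\prod_{j=1}^{k}\frac{1-y^{n+1-j}}{1-y^{j}}
\qquad(k=0,1,\cdots,n),
\]
and is taken to be zero for all other real $k$. The next lemma is a
consequence of Schur's formulas for $P_{n}$ and $Q_{n}$ (see \cite{S17}
and \cite{A70}), in a form familiar from the configuration sums of
Forrester and Baxter \cite{FB85}. We include a full proof.

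\begin{lemma}\label{L:2}
Every entry of $M_{n}(y)$ has modulus at most
$\sum_{k=0}^{n}\left|\qbin{n}{k}\right|$.
\end{lemma}

\begin{proof}
For $h\in\mathbb{Z}$ put $B_{n}(h)=\qbin{n}{(n+h)/2}$. Then
$B_{n}(-h)=B_{n}(h)$, and the two $q$-analogues of Pascal's rule read
\begin{equation}\label{E:pascal}
B_{n+1}(h)=B_{n}(h\mp1)+y^{(n+1\pm h)/2}B_{n}(h\pm1).
\end{equation}
Let $(\alpha,\beta)$ be $(0,1)$ or $(1,0)$. Let $\chi$ take the values
$0,\alpha,\beta,\beta,\alpha$ at $0,1,2,3,4$, and extend it to
$\mathbb{Z}$ by $\chi(l+5)=-\chi(l)$. Then $\chi(-l)=-\chi(l)$ and
$\chi(5-l)=\chi(l)$. Define the finite sums
\[
X_{n}(b,r)=\sum_{l\in\mathbb{Z}}\chi(l)\,y^{l(l-5r)/10}B_{n}(b-l).
\]
Each has modulus at most $\sum_{k}\left|\qbin{n}{k}\right|$. The
substitutions $l\mapsto-l$ and $l\mapsto5-l$ show that $X_{n}(0,0)=0$ and
$X_{n}(3,1)=X_{n}(2,1)$. By \eqref{E:pascal},
\[
X_{n+1}(b,r)=X_{n}(b\mp1,r)+y^{(n+1\pm b)/2}X_{n}(b\pm1,r\pm1).
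\]
Taking the lower signs at $(b,r)=(2,1)$ and the upper signs at $(1,0)$
gives
\begin{align*}
X_{n+1}(2,1)&=X_{n}(2,1)+y^{(n-1)/2}X_{n}(1,0),\\
X_{n+1}(1,0)&=y^{(n+2)/2}X_{n}(2,1).
\end{align*}
So the row vector $V_{n}=\big(X_{n}(2,1),\,y^{-(n+1)/2}X_{n}(1,0)\big)$
satisfies $V_{n+1}=V_{n}A(y^{n})$ for $n\geq0$, and hence
\[
V_{n}=V_{0}M_{n}(y)=\big(\beta y^{-3/5},\,\alpha y^{-2/5}\big)M_{n}(y).
\]
For the two choices of $(\alpha,\beta)$, the right side gives the two
rows of $M_{n}(y)$, up to factors of modulus $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
Let $i$ be an index as in \eqref{E:log}, and write $c=c_{i}$, $d=d_{i}$
and $a=a_{i+1}$. Take $i$ so large that $d\geq3$ and $a\geq2$. For
$1\leq j\leq d$ put $\epsilon_{j}=|1-y^{d}|/|1-y^{j}|$. Since
$|1-y^{d-j}|=|y^{j}-y^{d}|\leq|1-y^{j}|+|1-y^{d}|$, we have, for
$1\leq k\leq d$,
\[
\left|\qbin{d}{k}\right|
=\epsilon_{k}\prod_{j=1}^{k-1}\frac{|1-y^{d-j}|}{|1-y^{j}|}
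\leq\epsilon_{k}\prod_{j=1}^{k-1}(1+\epsilon_{j}).
\]
These bounds telescope when summed, and $\epsilon_{d}=1$, so that
\begin{equation}\label{E:tel}
\sum_{k=0}^{d}\left|\qbin{d}{k}\right|
\leq\prod_{j=1}^{d}(1+\epsilon_{j})
\leq2\exp\Bigg(\sum_{j=1}^{d-1}\epsilon_{j}\Bigg).
\end{equation}

For $1\leq j<d$, let $r_{j}/d$ be the distance from $jc/d$ to the nearest
integer. Since $\gcd(c,d)=1$, the $r_{j}$ are integers between $1$ and
$d/2$, and no value occurs more than twice. As $|t-c/d|<1/(ad^{2})$ and
$a\geq2$, the distance from $jt$ to the nearest integer is at least
$r_{j}/(2d)$. Therefore $|1-y^{j}|\geq2r_{j}/d$, while
$|1-y^{d}|\leq2\pi/(ad)$. It follows that
\[
\sum_{j=1}^{d-1}\epsilon_{j}\leq\frac{\pi}{a}\sum_{j=1}^{d-1}\frac{1}{r_{j}}
\leq\frac{2\pi(1+\log d)}{a}\leq\frac{4\pi}{\kappa}.
\]
By Lemma \ref{L:2} and \eqref{E:tel}, $\|M_{d}(y)\|\leq4\exp(4\pi/\kappa)$
for infinitely many $d$. By \eqref{E:sep}, $K(y)$ does not converge
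generally, and so it does not converge classically.

For the last assertion we use two classical facts, each valid for almost
every $t$ \cite[Theorems 30 and 31]{K64}. First, $a_{i}\geq i$ for
infinitely many $i$; this is the Borel--Bernstein theorem applied to the
divergent series $\sum1/i$. Second, $d_{i}<e^{Ci}$ for all large $i$,
where $C$ is an absolute constant. Together they give \eqref{E:log} with
$\kappa=1/C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1}]
Here $d_{i}\leq\prod_{j\leq i}(a_{j}+1)\leq(i^{2}+1)^{i}$, while
$a_{i+1}=(i+1)^{2}$. Hence $a_{i+1}/\log d_{i}\to\infty$, and Theorem
\ref{T:3} applies.
\end{proof}

\section{Concluding Remarks}

The symmetry in Lemma \ref{L:1} comes from the fact that the list of
partial numerators $x,x^{2},\cdots,x^{m-1}$, read backwards, is its own
complex conjugate. It may be useful for other $q$-continued fractions
with this property, particularly when their values at roots of unity are
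not known.

Theorem \ref{T:3} leaves undecided the null set of $t$ for which
$a_{i+1}=o(\log d_{i})$, a set which contains the quadratic irrationals.
We do not know whether $K(y)$ converges at any point of the unit circle
other than a root of unity.

\end{document}
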